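\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\pf}{\noindent{\bfseries\itshape Proof. }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\simq}{\sim_{\mathbb{Q}}}
\begin{document}

\begin{center}
\Large\textbf{Sharp bounds for anticanonical divisors on Gorenstein canonical Fano threefolds and fourfolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\hrulefill

\begin{center}
\begin{minipage}{.93\linewidth}\small
\emph{Abstract.} We prove that the global log canonical threshold of every Gorenstein canonical weak Fano threefold is at least $1/42$. We also prove that every coefficient of an effective anticanonical $\Q$-divisor on a Gorenstein canonical Fano fourfold is at most $1806$. Both bounds are optimal. They follow from a comparison, valid in every dimension, between anticanonical divisors and local log canonical thresholds close to $1$.

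\medskip
\emph{Mathematics subject classification}: Primary 14J45; 14E30, 14J17
\end{minipage}
\end{center}
\noindent\hrulefill

\section{Introduction.}

We work over $\mathbb{C}$, and varieties are normal. A weak Fano variety is a projective klt variety $X$ with $-K_X$ nef and big. It is Fano if $-K_X$ is ample. An \emph{anticanonical $\Q$-divisor} on $X$ is an effective $\Q$-divisor $D\simq -K_X$.

For an effective $\Q$-Cartier divisor $D$ on a log canonical variety $X$, write $c(X,D)$ for the largest $c$ such that $(X,cD)$ is log canonical. The global log canonical threshold, or $\alpha$-invariant, of a weak Fano variety is
$$\lct(X)=\inf\big\{c(X,D)\ \big|\ D\text{ is an anticanonical $\Q$-divisor}\big\}.$$
Lower bounds for this number produce K\"ahler--Einstein metrics (\cite{DK}, \cite{Ti}), and they are central to Birkar's proof of the boundedness of Fano varieties \cite{Bi}.

Park and Won \cite{PW} classified the members of $|-K|$ on weak del Pezzo surfaces and found their smallest thresholds. The number $\lct$ itself was determined for Gorenstein canonical del Pezzo surfaces in a series of papers; see \cite{CK}, \cite{PW2} and the references there. These tables have the following consequence.

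\begin{Thm}\label{surface}
Every Gorenstein canonical del Pezzo surface $X$ has $\lct(X)\geq 1/6$. Equality holds for $\mathbb{P}(1,2,3)$.
\end{Thm}

In dimension three, Cheltsov and Shramov \cite{CS} studied the smooth Fano varieties family by family. No classification is available for the Gorenstein canonical ones. Their thresholds have a positive lower bound by \cite{Bi}, but that proof does not identify it.

Toric varieties suggest the answer. Put
$$u_0=1,\qquad s_n=u_{n-1}+1,\qquad u_n=u_{n-1}s_n .$$
Thus $s_n=2,3,7,43,\ldots$ is Sylvester's sequence, $u_n=2,6,42,1806,\ldots$, and
\begin{equation}\label{sylvester}
u_n=s_1\cdots s_n,\qquad \frac1{s_1}+\cdots+\frac1{s_n}=1-\frac1{u_n}.
\end{equation}
The weights of
$$P_n=\mathbb{P}\big(1,\,u_n/s_n,\ldots,u_n/s_1\big)$$
divide their sum $u_n$. Hence $P_n$ is a Gorenstein canonical Fano variety, and $u_n\{x_0=0\}$ is an anticanonical divisor on it. In particular, $\lct(P_n)\leq 1/u_n$. Ambro \cite{Am} proved that $\lct(X)\geq 1/u_n$ for canonical \emph{toric} Fano varieties of dimension $n$; see also \cite{AKN}.

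Our main theorem removes the toric hypothesis for Gorenstein threefolds. For Gorenstein fourfolds it does so in codimension one. It places no restriction on the Picard number.

\begin{Thm}\label{main}
\begin{enumerate}
\item If $X$ is a weak Fano threefold with Gorenstein canonical singularities, then
$$\lct(X)\geq\frac1{42}.$$
Equality holds for $\mathbb{P}(1,6,14,21)$.
\item If $X$ is a Fano fourfold with Gorenstein canonical singularities, then
$$\mult_E D\leq 1806$$
for every anticanonical $\Q$-divisor $D$ and every prime divisor $E$ on $X$. Equality forces $D=1806E$ and $(-K_X)^4=1806$. It occurs on $\mathbb{P}(1,42,258,602,903)$.
\end{enumerate}
\end{Thm}

The point of the proof is that very \emph{small} global thresholds produce local thresholds very \emph{close to} $1$.

\begin{Def}
Let $\mathcal{T}_n$ be the set of numbers $c(V,M)$, where $V$ is a log canonical variety of dimension $n$ and $M\neq 0$ is an effective $\Q$-Cartier Weil divisor. Put
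$$\gamma_n=1-\sup\big(\mathcal{T}_n\cap[0,1)\big).$$
\end{Def}

Taking products with a line shows that $\gamma_n\geq\gamma_{n+1}$. Each $\gamma_n$ is positive by \cite{HMX}. Koll\'ar's gap conjecture predicts that $\gamma_n=1/u_n$.

\begin{Thm}\label{gap}
We have $\gamma_1=1/2$, $\gamma_2=1/6$ and $\gamma_3=1/42$.
\end{Thm}
\pf This is due to Koll\'ar \cite{Ko94}; see also \cite{Pr}. \qed

The other external input is the existence of a good anticanonical divisor.

\begin{Thm}\label{elephant}
Let $X$ be a weak Fano threefold or a Fano fourfold, with Gorenstein canonical singularities. Then $|-K_X|\neq\varnothing$, and $(X,S)$ is plt for a general $S\in|-K_X|$.
\end{Thm}
\pf For threefolds, use \cite[Theorem 0.5]{Re} and inversion of adjunction. For fourfolds, this is \cite[Theorem 5.2]{Ka}. \qed

Together with the examples $P_3$ and $P_4$, these two results reduce Theorem~\ref{main} to the following statements in arbitrary dimension.

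\begin{Thm}\label{thmA}
Let $X$ be a weak Fano variety of dimension $n\geq2$, and let $S\in|-K_X|$ be such that $(X,S)$ is plt. Then
$$\big(X,\ \gamma_nD+(1-\gamma_n)S\big)$$
is log canonical for every anticanonical $\Q$-divisor $D$. In particular, $\lct(X)\geq\gamma_n$.
\end{Thm}

\begin{Thm}\label{thmB}
Suppose in addition that $-K_X$ is ample and Cartier, and that $\gamma_j\geq 1/u_j$ for all $j\leq n-1$. Then $\mult_ED\leq u_n$ for every anticanonical $\Q$-divisor $D$ and every prime divisor $E$ on $X$. Equality forces $D=u_nE$ and $(-K_X)^n=u_n$.
\end{Thm}

Theorem~\ref{thmB} uses the gaps only in dimensions smaller than $n$. For $n=2$, Theorem~\ref{thmA} gives Theorem~\ref{surface} without any classification of anticanonical divisors. For $n=3$, it gives a cone angle that works for all Gorenstein canonical Fano threefolds at once.

\begin{Cor}
Let $X$ be a Gorenstein canonical Fano threefold, and let $S\in|-K_X|$ have at worst Du Val singularities. For every rational $0<\theta\leq1/42$, the pair $(X,(1-\theta)S)$ has a K\"ahler--Einstein metric in the sense of \cite{BBEGZ}.
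\end{Cor}
\pf By Theorem~\ref{thmA} and convexity, $(X,(1-\theta)S+\theta D)$ is log canonical for every anticanonical $\Q$-divisor $D$. So the $\alpha$-invariant of the log Fano pair $(X,(1-\theta)S)$ is at least $1$. By \cite{BBEGZ}, a klt log Fano pair of dimension $n$ with $\alpha$-invariant greater than $n/(n+1)$ is K\"ahler--Einstein. \qed

We do not prove the expected bound $\lct(X)\geq1/u_n$ for $n\geq 4$. In the presence of a plt anticanonical divisor, Theorem~\ref{thmA} reduces it to Koll\'ar's conjecture.

Section~2 turns the local gap into a statement on pseudoeffective divisors. Section~3 attaches a movable curve class to an anticanonical $\Q$-divisor of maximal vanishing order and proves Theorem~\ref{thmA}. Section~4 studies the slopes of the logarithmic tangent sheaf with respect to this class and proves Theorem~\ref{thmB}.

\section{Boundaries with a coefficient close to one.}

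The three lemmas below are versions of the known passage between local thresholds and log Calabi--Yau pairs; see \cite{Ko94}, \cite{MP} and \cite{HMX}. We include proofs because the precise dimensions matter.

We freely use adjunction and $\Q$-factorial dlt modifications \cite{Ko13}. We also use the following consequence of \cite{BCHM}: if $(V,B)$ is a projective $\Q$-factorial dlt pair and $K_V+B$ is not pseudoeffective, then a $(K_V+B)$-MMP with scaling of an ample divisor ends with a Mori fibre space.

\begin{Def}
Let $B$ and $M$ be effective $\Q$-divisors on a variety $V$. The triple $(V,B,M)$ is standard if every prime divisor $P$ satisfies one of the following conditions:
\begin{itemize}
\item $\mult_PB=1$ and $\mult_PM=0$;
\item $\mult_PB=1-\frac1m$ and $\mult_PM\in\frac1m\mathbb{Z}$ for some integer $m\geq1$.
\end{itemize}
\end{Def}

This property is preserved by birational contractions and by restriction to a general fibre of a morphism.

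\begin{Lem}\label{adjunction}
Let $(V,B,M)$ be standard, with $K_V+B$ and $M$ both $\Q$-Cartier. Suppose that $(V,B+cM)$ is log canonical for some $c>0$. Let $G$ be the normalization of a component of $\lfloor B\rfloor$, and let $B_G$ be the different, so that $(K_V+B)|_G=K_G+B_G$. Then $(G,B_G,M|_G)$ is standard, and $(G,B_G+cM|_G)$ is log canonical.
\end{Lem}
\pf The last assertion is adjunction. Let $P$ be a prime divisor on $G$. If $\mult_PB_G=1$, then log canonicity gives $\mult_P(M|_G)=0$.

Otherwise $(V,B)$ is plt at the generic point of the image of $P$. There $V$ has a cyclic quotient singularity of some order $r\geq1$, and $r$ times any Weil divisor is Cartier. We have
$$\mult_PB_G=1-\frac1r+\sum_i\Big(1-\frac1{m_i}\Big)\frac{k_i}{r},$$
where the sum is over the other components of $B$ through this point, and $m_i\geq2$, $k_i\geq1$ are integers. Since this number is less than $1$, the sum has at most one term, and that term has $k_1=1$. Put $m=m_1$, or $m=1$ if the sum is empty. Then $\mult_PB_G=1-\frac1{rm}$. The divisor $mM$ is integral near the point, so $\mult_P(M|_G)\in\frac1{rm}\mathbb{Z}$. \qed

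\begin{Lem}\label{global}
Let $(V,B,M)$ be standard, with $V$ projective of dimension $d$ and $M\neq0$. Let $0<c<1$ be a rational number such that $(V,B+cM)$ is log canonical and $K_V+B+cM\equiv0$.
\begin{enumerate}
\item We have $c\leq1-\gamma_{d+1}$.
\item If $M$ is $\Q$-linearly equivalent to a $\Q$-divisor supported on $\lfloor B\rfloor$, then $c\leq1-\gamma_d$.
\end{enumerate}
\end{Lem}
\pf We use induction on $d$. We may assume that $c>1/2$. Then $1/c$ is not an integer, so no component of $M$ has coefficient $1$ in $B+cM$.

Pass to a $\Q$-factorial dlt modification. Replace $M$ by its strict transform, and add the exceptional divisors to the strict transform of $B$. All hypotheses are preserved, including that of (2).

The divisor $K_V+B\equiv-cM$ is not pseudoeffective. Run a $(K_V+B)$-MMP to a Mori fibre space. Every step is crepant for $K_V+B+cM$. On a general fibre $F$ we therefore obtain a standard triple $(F,B_F,M_F)$ such that $M_F$ is ample, $(F,B_F+cM_F)$ is log canonical, and $K_F+B_F+cM_F\equiv0$.

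First suppose that $\lfloor B_F\rfloor\neq0$. This always holds in (2), since $M_F$ is ample. If $F$ were a curve, then $B_F+cM_F$ would have degree $2$. One coefficient equals $1$, another lies strictly between $1/2$ and $1$, and every nonzero coefficient is at least $1/2$. This is impossible. Hence $\dim F\geq2$. Apply Lemma~\ref{adjunction} to a component of $\lfloor B_F\rfloor$. The restriction of $M_F$ to it is nonzero. By (1) in dimension $\dim F-1$, we get
$$c\leq1-\gamma_{\dim F}\leq1-\gamma_d.$$

Now suppose that $\lfloor B_F\rfloor=0$, and write $B_F=\sum(1-\frac1{m_P})P$. The $\Q$-divisor $N=-(K_F+B_F)$ is ample, with fractional part $\sum\frac1{m_P}P$. Kodaira vanishing for log canonical pairs \cite{Fu} gives $H^1(F,\mathcal{O}_F)=0$, so $cM_F\simq N$. Consider
$$C=\operatorname{Spec}\bigoplus_{k\geq0}H^0\big(F,\lfloor kN\rfloor\big),\qquad
p\colon\widetilde C=\operatorname{Spec}_F\bigoplus_{k\geq0}\mathcal{O}_F\big(\lfloor kN\rfloor\big)\to F.$$
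The morphism $\widetilde C\to C$ contracts the zero section $F_0$ to the vertex. By the formulas for Seifert bundles \cite{Ko04}, the divisor $p^*P$ has multiplicity $m_P$, and
$$K_{\widetilde C}+F_0=p^*(K_F+B_F),\qquad p^*N\simq-F_0 .$$
Thus $p^*M_F$ is an integral divisor. Its image $M_C$ on $C$ is $\Q$-Cartier, and so is $K_C$. The pair $(\widetilde C,F_0+c\,p^*M_F)$ is log canonical, by inversion of adjunction and the $\mathbb{G}_m$-action. It is crepant over $(C,cM_C)$, and $M_C$ contains the vertex. Hence $c=c(C,M_C)\in\mathcal{T}_{\dim F+1}$, which gives (1). \qed

\begin{Lem}\label{local}
Let $V$ be a $\Q$-factorial projective variety of dimension $d$. Let $\Sigma$ and $S$ be reduced divisors without common components. If $(V,\Sigma+c_0S)$ is log canonical for some $c_0>1-\gamma_d$, then $(V,\Sigma+S)$ is log canonical.
\end{Lem}
\pf Let $c\geq c_0$ be the log canonical threshold of $S$ with respect to $(V,\Sigma)$, and suppose that $c<1$. Take a $\Q$-factorial dlt modification $\pi\colon V'\to V$ of $(V,\Sigma+cS)$. Write
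$$K_{V'}+\Sigma'+cS'=\pi^*(K_V+\Sigma+cS),\qquad \pi^*S=S'+G,$$
where $S'$ is the strict transform of $S$ and $\Sigma'$ is reduced.

The divisor $S'$ contains no log canonical centre of this dlt pair. So $G\neq0$, since otherwise $c$ could be increased. By the negativity lemma \cite[Lemma 3.6.2]{BCHM}, some component $G_1$ of $G$ is covered by $\pi$-contracted curves on which $G$ is negative. The divisor $S'$ is positive on these curves.

Apply Lemma~\ref{adjunction} to $(V',\Sigma',S')$ and $G_1$, and restrict to a connected component of a general fibre of $G_1\to\pi(G_1)$. The resulting triple satisfies the hypotheses of Lemma~\ref{global}(1) in dimension at most $d-1$. Hence $c\leq1-\gamma_d$, a contradiction. \qed

\begin{Prop}\label{psef}
Let $W$ be a smooth projective variety of dimension $d\geq1$, and let $\Sigma+S$ be a reduced simple normal crossing divisor on it. Suppose that
\begin{itemize}
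\item $K_W+\Sigma+S$ is big;
\item $S$ is $\Q$-linearly equivalent to a $\Q$-divisor supported on $\Sigma$.
\end{itemize}
Then $K_W+\Sigma+(1-\gamma_d)S$ is pseudoeffective.
\end{Prop}
\pf Suppose not. Then $K_W+\Sigma+c_0S$ is not pseudoeffective for some rational $c_0$ with $1-\gamma_d<c_0<1$. Run its MMP to a Mori fibre space $V\to Z$. By Lemma~\ref{local}, the pair $(V,\Sigma_V+S_V)$ is log canonical.

The divisor $K_V+\Sigma_V+S_V$ is big, hence ample over $Z$. On the other hand, $K_V+\Sigma_V+c_0S_V$ is antiample over $Z$. Thus $S_V$ is ample over $Z$, and $K_V+\Sigma_V+cS_V\equiv_Z0$ for some rational $c$ with $c_0<c<1$. Lemma~\ref{global}(2), applied to a general fibre, gives $c\leq1-\gamma_d$. This is a contradiction. \qed

\section{Log canonical threshold.}

Throughout this section, $(X,S)$ is as in Theorem~\ref{thmA}. The divisor $S$ is connected because it is nef and big. Since the pair is plt, $S$ is prime. Every anticanonical $\Q$-divisor $D\neq S$ has $\mult_SD<1$, because $D-S\equiv0$.

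For a prime divisor $E$ over $X$, let $a(E)$ be its log discrepancy with respect to $(X,S)$. Then $a(E)>0$ whenever $E\neq S$. We call an anticanonical $\Q$-divisor $D$ \emph{extremal for $E$} if it maximizes $\ord_E$ among all anticanonical $\Q$-divisors.

\begin{Lem}\label{exist}
Suppose that $E$ is a divisor on $X$, or a log canonical place of a log canonical pair $(X,\Delta)$ with $\Delta$ an anticanonical $\Q$-divisor. Then an extremal divisor for $E$ exists.
\end{Lem}
\pf In the first case, let $\mu\colon Y\to X$ be a small $\Q$-factorialization.

In the second case, take a small rational $\eta>0$. The pair $(X,(1-\eta)\Delta)$ is klt, its log anticanonical divisor is nef and big, and $E$ has log discrepancy less than $1$ with respect to it. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model $\mu\colon Y\to X$ which contains $E$ and has no other exceptional divisor.

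In both cases $Y$ is of Fano type. So $Y$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, and its pseudoeffective cone is spanned by finitely many effective divisors. Hence the largest $t$ for which $-\mu^*K_X-tE$ is pseudoeffective is rational, and for this $t$ the class is $\Q$-linearly equivalent to an effective divisor. \qed

On a smooth projective variety, a \emph{movable class} is a real curve class that is nonnegative on every effective divisor. By \cite{BDPP}, these classes form the closed cone spanned by the movable curves.

\begin{Prop}\label{curve}
Let $D$ be extremal for $E$, and suppose that
$$T:=\ord_ED-\ord_ES>0 .$$
Let $\pi\colon W\to X$ be a log resolution of $(X,S+D)$ on which $E$ is a divisor. Let $\widetilde S$ be the strict transform of $S$. Let $\Sigma$ be the reduced divisor formed by all exceptional divisors and the strict transforms of the components of $D$. Then:
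\begin{enumerate}
\item $(W,\Sigma+\widetilde S)$ satisfies the hypotheses of Proposition~\ref{psef};
\item there is a movable class $\xi$ on $W$ such that
$$E\cdot\xi=\frac1T,\qquad \widetilde S\cdot\xi=1,\qquad -(K_W+\Sigma)\cdot\xi=1-\frac{a(E)}{T},$$
and $\xi$ has degree zero on every component of $\Sigma$ other than $E$.
\end{enumerate}
\end{Prop}
\pf The divisor $S$ is not a component of $D$. Indeed, otherwise $D=bS+(1-b)D'$ with $0<b<1$ and $D'$ an anticanonical $\Q$-divisor. Then $T>0$ gives $\ord_ED'>\ord_ED$, contradicting extremality. So $\Sigma+\widetilde S$ is reduced. Note also that $E$ is a component of $\Sigma$.

Write $\Sigma=\sum\Sigma_i$. Since $K_X+S\sim0$ and $S\simq D$, we have
\begin{equation}\label{two}
K_W+\Sigma+\widetilde S\simq\sum a(\Sigma_i)\Sigma_i,\qquad
\widetilde S\simq\sum\big(\ord_{\Sigma_i}D-\ord_{\Sigma_i}S\big)\Sigma_i .
\end{equation}
The divisor $\Sigma$ is big because it supports $\pi^*D$. All the numbers $a(\Sigma_i)$ are positive, so (1) follows.

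We claim that $\Sigma-E$ is not big. Otherwise $\Sigma-E\simq\eta E+G$ with $\eta>0$ and $G\geq0$. For a small rational $\delta>0$, consider
$$R=\pi^*D+\delta\big(\eta E+G-(\Sigma-E)\big).$$
Every nonexceptional component of $\Sigma-E$ appears in $\pi^*D$, so $\pi_*R$ is an anticanonical $\Q$-divisor. Since $R\simq\pi^*D$, we have $R=\pi^*\pi_*R$. Thus $\ord_E\pi_*R>\ord_ED$, a contradiction.

The effective divisor $\Sigma-E$ therefore lies on the boundary of the pseudoeffective cone. Choose a nonzero movable class $\xi$ with $(\Sigma-E)\cdot\xi=0$. It vanishes on each component of $\Sigma-E$. Since $\Sigma$ is big, $E\cdot\xi>0$. Rescale $\xi$ so that $E\cdot\xi=1/T$. The remaining equalities follow from (\ref{two}). \qed

\noindent{\bfseries\itshape Proof of Theorem~\ref{thmA}. }
Let $D_0$ be an anticanonical $\Q$-divisor. Let $t\in[0,1]$ be the largest number for which $(X,tD_0+(1-t)S)$ is log canonical. It suffices to prove that $t\geq\gamma_n$, and we may assume that $t<1$.

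On a log resolution, log canonicity amounts to finitely many linear inequalities in $t$ with rational coefficients. Hence $t$ is rational, and there is a divisor $E$ with
$$\ord_ED_0>\ord_ES,\qquad a(E)=t\big(\ord_ED_0-\ord_ES\big).$$
This $E$ is a log canonical place of $(X,tD_0+(1-t)S)$. Lemma~\ref{exist} provides an extremal divisor $D$ for $E$. In the notation of Proposition~\ref{curve}, we have $T>0$ and $a(E)\leq tT$. Propositions~\ref{psef} and~\ref{curve} now give
$$0\leq\big(K_W+\Sigma+(1-\gamma_n)\widetilde S\big)\cdot\xi=\frac{a(E)}{T}-\gamma_n\leq t-\gamma_n .$$
\qed

\section{Multiplicities of the anticanonical divisors.}

We first recall the facts on slopes that we need. Let $W$ be a smooth projective variety and $\xi$ a nonzero movable class. Every torsion-free sheaf on $W$ has a Harder--Narasimhan filtration with respect to $\xi$, and reflexive tensor products of semistable sheaves are semistable \cite{GKP}. The same then holds for symmetric and exterior powers.

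\begin{Thm}\label{foliation}
\begin{enumerate}
\item Let $\mathcal{G}\subset T_W$ be a foliation whose Harder--Narasimhan slopes with respect to $\xi$ are all positive. Then the leaves of $\mathcal{G}$ are algebraic.
\item Let $W\to Z$ be a surjective morphism with connected fibres between smooth projective varieties, and let $\mathcal{G}\subset T_W$ be the induced foliation. Let $\Delta$ be a simple normal crossing $\Q$-divisor with coefficients in $[0,1]$, all of whose components dominate $Z$. If $K_W+\Delta$ is pseudoeffective on a general fibre, then $-c_1(\mathcal{G})+\Delta$ is pseudoeffective.
\end{enumerate}
\end{Thm}
\pf See \cite[Theorems 1.1 and 3.4]{CP}. For the second statement, see also \cite[Proposition 4.1]{Dr}. \qed

Now let $(X,S)$ be as in Theorem~\ref{thmB}. Since $\mult_SD\leq 1$ for every anticanonical $\Q$-divisor $D$, we fix a prime divisor $E\neq S$ on $X$. By Lemma~\ref{exist}, it suffices to treat a divisor $D$ that is extremal for $E$.

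Take $W$, $\Sigma$, $\widetilde S$ and $\xi$ from Proposition~\ref{curve}, and write $E$ also for the strict transform on $W$. Here $T=\mult_ED$ and $a(E)=1$. Put $L=-\pi^*K_X$. Then
$$L\cdot\xi=\pi^*D\cdot\xi=1 .$$
Let $\beta_1\geq\cdots\geq\beta_n$ be the Harder--Narasimhan slopes of $T_W(-\log\Sigma)$, each repeated according to the rank of its graded piece. By Proposition~\ref{curve},
\begin{equation}\label{sum}
\beta_1+\cdots+\beta_n=1-\frac1T .
\end{equation}
We bound the partial sums of these slopes and then their product.

\begin{Lem}\label{partial}
If $1\leq j<n$, $\beta_j>0$ and $\beta_j>\beta_{j+1}$, then $\beta_1+\cdots+\beta_j\leq1-\gamma_j$.
\end{Lem}
\pf Let $\mathcal{F}$ be the member of rank $j$ of the Harder--Narasimhan filtration. The Lie bracket induces an $\mathcal{O}_W$-linear map
$$\textstyle\bigwedge^2\mathcal{F}\to T_W(-\log\Sigma)/\mathcal{F}.$$
This map is zero because $2\beta_j>\beta_{j+1}$. So the saturation $\mathcal{G}$ of $\mathcal{F}$ in $T_W$ is a foliation. Every torsion-free quotient of $\mathcal{G}$ contains a quotient of $\mathcal{F}$ of the same rank, so all slopes of $\mathcal{G}$ are positive.

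By Theorem~\ref{foliation}(1), there is a birational morphism $\rho\colon W'\to W$ such that the induced foliation $\mathcal{G}'$ comes from a fibration $W'\to Z$ of relative dimension $j$. Let $S'$ be the strict transform of $\widetilde S$. Let $\Sigma'$ be the sum of the strict transform of $\Sigma$ and all $\rho$-exceptional divisors. We may assume that $W'$ and $Z$ are smooth and projective, and that $\Sigma'+S'$ has simple normal crossings.

We have
$$K_{W'}+\Sigma'+S'\geq\rho^*(K_W+\Sigma+\widetilde S),$$
so the left side is big. Also, $S'$ is $\Q$-linearly equivalent to a $\Q$-divisor supported on $\Sigma'$. Both properties pass to a general fibre. By Proposition~\ref{psef}, the divisor $K_{W'}+\Sigma'+(1-\gamma_j)S'$ is pseudoeffective on a general fibre.

Apply Theorem~\ref{foliation}(2) to the horizontal part of this boundary, and push forward to $W$. It follows that
$$-c_1(\mathcal{G})+\Sigma^{h}+(1-\gamma_j)\widetilde S$$
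is pseudoeffective, where $\Sigma^h$ is the sum of the components of $\Sigma$ that dominate $Z$.

Since $\mathcal{F}=\mathcal{G}\cap T_W(-\log\Sigma)$, the class $c_1(\mathcal{G})-c_1(\mathcal{F})$ is the sum of the components of $\Sigma$ that are not $\mathcal{G}$-invariant. These include all components of $\Sigma^h$. Hence $-c_1(\mathcal{F})+(1-\gamma_j)\widetilde S$ is pseudoeffective. Intersecting with $\xi$ proves the lemma. \qed

The next proof bounds sections through the slopes of their jets, an idea used in \cite{BM} and \cite{Bo}. The sharp constant comes from also counting the vanishing of the sections along $E$.

\begin{Lem}\label{product}
If $\beta_n>0$, then $L^n\,\beta_1\cdots\beta_n\leq1$.
\end{Lem}
\pf For an integer $k>0$, choose a basis $f_1,\ldots,f_h$ of $H^0(W,kL)$ adapted to the filtration by order of vanishing along $E$. Put $e_i=\ord_Ef_i$ and
$$\mathcal{A}=\bigoplus_{i=1}^h\mathcal{O}_W(e_iE).$$
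We estimate $c_1(\mathcal{A})\cdot\xi$ from both sides.

Fix an integer $q>0$ with $qD\in|-qK_X|$. Multiplication by the $l$-th power of an equation of $q\pi^*D$ embeds $H^0(W,(k-lq)L)$ into the space of sections of $kL$ that vanish to order at least $lqT$ along $E$. Since $E\cdot\xi=1/T$, we obtain
\begin{equation}\label{lower}
c_1(\mathcal{A})\cdot\xi=\frac1T\sum_{i=1}^h e_i\ \geq\ q\sum_{l\geq1}h^0\big(W,(k-lq)L\big)=\frac{L^n\,k^{n+1}}{(n+1)!}+O(k^n).
\end{equation}

For the upper bound, let $\mathcal{D}_m$ be the sheaf of logarithmic differential operators $\mathcal{O}_W(kL)\to\mathcal{O}_W$ of order at most $m$. In a local trivialization of $L$, it is generated over $\mathcal{O}_W$ by the products of at most $m$ sections of $T_W(-\log\Sigma)$. Its dual $\mathcal{J}_m$ is locally free and has a filtration with quotients
$$\operatorname{Sym}^l\Omega^1_W(\log\Sigma)\otimes\mathcal{O}_W(kL),\qquad 0\leq l\leq m .$$
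Evaluation on $f_i$ defines a section of $\mathcal{J}_m$. This section vanishes to order at least $e_i$ along $E$, because logarithmic vector fields preserve the ideal $\mathcal{O}_W(-e_iE)$. We thus get a map $\mathcal{A}\to\mathcal{J}_m$. For large $m$, the $m$-jets of $f_1,\ldots,f_h$ at a fixed point outside $\Sigma$ are linearly independent. The map is then injective.

Outside a subset of codimension two, the Harder--Narasimhan filtration of $T_W(-\log\Sigma)$ is a filtration by subbundles. Use it to refine the filtration of $\mathcal{J}_m$. The new quotients are tensor products of $\mathcal{O}_W(kL)$ with symmetric powers of semistable sheaves, so their reflexive extensions are semistable. Counted with ranks, their slopes are
$$k-(b_1\beta_1+\cdots+b_n\beta_n),\qquad b\in\mathbb{Z}^n_{\geq0},\quad b_1+\cdots+b_n\leq m .$$
A subsheaf of a semistable sheaf of rank $r$ and slope $\mu$ has degree at most $r\max\{\mu,0\}$. Apply this to the quotients of the induced filtration on $\mathcal{A}$. Since all $\beta_i$ are positive,
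\begin{equation}\label{upper}
c_1(\mathcal{A})\cdot\xi\leq\sum_{b\in\mathbb{Z}^n_{\geq0}}\max\Big\{k-\sum_{i=1}^n b_i\beta_i,\ 0\Big\}
=\frac{k^{n+1}}{(n+1)!\,\beta_1\cdots\beta_n}+O(k^n).
\end{equation}
Compare (\ref{lower}) with (\ref{upper}) and let $k\to\infty$. \qed

It remains to combine the two estimates. The numerical argument is the one in Soundararajan's proof \cite{So} of the extremal property of Sylvester's sequence. Similar inequalities between sums and products underlie the toric results in \cite{Am} and \cite{AKN}.

\medskip
\noindent{\bfseries\itshape Proof of Theorem~\ref{thmB}. }
Suppose that $T\geq u_n$. We must show that $T=u_n$, that $D=u_nE$, and that $(-K_X)^n=u_n$.

First, all slopes are positive. By (\ref{sum}) we have $\beta_1>0$. If exactly $j<n$ slopes were positive, their sum would be at least
$$1-\frac1T>1-\frac1{u_j}\geq1-\gamma_j,$$
contrary to Lemma~\ref{partial}.

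Put $r_j=1-\beta_1-\cdots-\beta_j$, so that $1=r_0>r_1>\cdots>r_n=1/T$. We claim that
\begin{equation}\label{tail}
r_j\geq\frac1{u_j}\qquad(0\leq j<n).
\end{equation}
Let $i\leq j<i'$ be the ranks of two consecutive members of the Harder--Narasimhan filtration. Then $r_i\geq1/u_i$. This is clear for $i=0$ and follows from Lemma~\ref{partial} otherwise. The sequence $r_i,\ldots,r_{i'}$ is an arithmetic progression of positive numbers. Hence
$$r_j\geq\frac{i'-j}{i'-i}\,r_i\geq\frac1{(j-i+1)u_i}\geq\frac1{u_j},$$
where the last step uses $u_j\geq2^{j-i}u_i$. This proves (\ref{tail}).

By (\ref{sylvester}), (\ref{tail}) and $T\geq u_n$, for $1\leq j\leq n$ we have
$$\sum_{i\geq j}\beta_i=r_{j-1}-\frac1T\geq\frac1{u_{j-1}}-\frac1{u_n}=\sum_{i\geq j}\frac1{s_i}.$$
Use the inequality $\log x\leq x-1$ and summation by parts, with the convention $1/\beta_0=0$. This gives
$$\sum_{i=1}^n\log\frac1{s_i\beta_i}
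\leq\sum_{i=1}^n\frac1{\beta_i}\Big(\frac1{s_i}-\beta_i\Big)
=\sum_{j=1}^n\Big(\frac1{\beta_j}-\frac1{\beta_{j-1}}\Big)\sum_{i\geq j}\Big(\frac1{s_i}-\beta_i\Big)\leq0 .$$
Thus $\beta_1\cdots\beta_n\geq1/u_n$, and Lemma~\ref{product} yields $(-K_X)^n\leq u_n$.

Finally, $-K_X$ is ample and Cartier, so $E\cdot(-K_X)^{n-1}$ is a positive integer. Therefore
$$u_n\leq T\leq TE\cdot(-K_X)^{n-1}\leq D\cdot(-K_X)^{n-1}=(-K_X)^n\leq u_n .$$
Equality holds throughout. In particular, the effective divisor $D-TE$ has degree zero, so it is zero. This completes the proofs of Theorems~\ref{thmB} and~\ref{main}. \qed

\end{document}
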